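\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks, citecolor = blue, linkcolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\ps}{\par\smallskip}

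\title[Do finite groups detect toric manifolds?]
{Do finite groups of automorphisms detect toric manifolds?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact connected complex manifold of dimension $n$, not assumed to be K\"ahler, with a faithful holomorphic action of $(\ZZ/r\ZZ)^n$. We show that $X$ is toric in two situations: when $\chi(X)\neq 0$ and $r$ exceeds a constant depending on $X$, and when $r$ is an odd prime and the number of fixed points equals the total Betti number of $X$ modulo $r$.

In place of the compactness theorem of Fujiki and Lieberman we use the following bound, which we prove for every compact complex manifold. In a suitable subgroup of finite index of $\Aut(X)$, the hypersurfaces fixed pointwise by non-trivial elements of finite order have bounded volume.
\end{abstract}

\maketitle

\section{Introduction}

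A compact torus is approximated by its finite subgroups. One may therefore expect that a space with actions of $(\ZZ/r\ZZ)^m$ for arbitrarily large $r$ behaves as if $(S^1)^m$ acted on it. Mundet i Riera has studied this principle under the name \emph{discrete degree of symmetry}, see \cite{Mun21,Mun23}. For topological manifolds a torus action need not exist \cite[Theorem~1.11]{Mun21}. For symplectic manifolds he asks whether Hamiltonian actions of the largest possible rank force the manifold to be toric \cite[\S5]{Mun23}.

We consider the holomorphic form of this problem. Throughout, $X$ is a compact connected complex manifold of dimension $n\geq 1$, $\Aut(X)$ is its group of biholomorphisms, and $\chi(X)$ is its Euler characteristic. A \emph{toric manifold} is a smooth complete toric variety. If $\chi(X)\neq 0$ and $r$ is large, then $(\ZZ/r\ZZ)^m$ can act faithfully on $X$ only for $m\leq n$. We are interested in the extremal case.

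\begin{question*}
Suppose that $\chi(X)\neq 0$ and that $\Aut(X)$ contains $(\ZZ/r\ZZ)^n$ for arbitrarily large $r$. Is $X$ a toric manifold?
\end{question*}

Each hypothesis is needed. Complex tori and diagonal Hopf manifolds carry such actions for all $r$, but have $\chi=0$. The product of $\PP^{n-1}$ with a curve of genus two shows that rank $n-1$ is not enough. Finally, $(\ZZ/r\ZZ)^n$ acts with a fixed point on the Fermat hypersurface of degree $r$ in $\PP^{n+1}$, so the meaning of ``large'' has to depend on $X$.

Ishida and Karshon \cite{IK12} proved that $X$ is toric if the full torus $(S^1)^n$ acts faithfully by biholomorphisms and has a fixed point. If $X$ is K\"ahler, the results of Fujiki and Lieberman \cite{Fuj78,Lie78} allow one to pass from the finite groups to a torus \cite[Theorem~1.9]{Mun21}, and so the answer is yes. The same reasoning applies in Fujiki's class $\mathcal C$, where the finite subgroups of $\Aut(X)/\Aut^\circ(X)$ still have bounded order \cite{MPZ22,JM22}. For arbitrary $X$ no such bound is known, see the survey \cite{LMZ25}. Thus it is not clear beforehand that the manifold in the question has a single non-zero holomorphic vector field.

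In birational geometry there are related theorems of Xu \cite{Xu18} for rationally connected varieties and of Moraga \cite[\S8]{Mor26} for varieties of Fano type. They describe the variety up to birational equivalence.

We answer the question in all dimensions and without any K\"ahler hypothesis. We also give a criterion that involves a single small group and which, to our knowledge, is new even for projective manifolds. For a prime $p$ we put $\beta_p(X):=\sum_i\dim H^i(X,\FF_p)$. The $r$-torsion subgroup of a torus $T$ is denoted by $T[r]$.

\begin{maintheorem*}
For every compact connected complex manifold $X$ of dimension $n$ there is a number $r_0$ with the following property. Let $G\subseteq\Aut(X)$ be isomorphic to $(\ZZ/r\ZZ)^n$, and assume one of the following.
\begin{enumerate}[label=$(\arabic*)$]
\item\label{main:large} $r\geq r_0$, and either $\chi(X)\neq0$ or $G$ has a fixed point;
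\item\label{main:smith} $r=p$ is an odd prime, and $G$ has $\beta_p(X)$ fixed points.
\end{enumerate}
Then $X$ is a toric manifold, for a torus $T\subseteq\Aut(X)$ with $G=T[r]$.
\end{maintheorem*}

Every toric manifold has subgroups of both kinds, so each condition characterizes toric manifolds. Part~\ref{main:smith} fails for $p=2$, as products of hyperelliptic curves show. As an application, a complex structure on a quasitoric manifold is toric as soon as it is preserved by the elements of order three of the torus (Corollary~\ref{cor:quasitoric}). For structures preserved by the whole torus this was a problem of Buchstaber and Panov \cite[Problem~5.23]{BP02}, solved in \cite{IM12,IK12}. We do not treat groups of smaller rank, nor the symplectic question.

The proof runs as follows. At a fixed point, $G$ is generated by $n$ complex reflections. Their fixed hypersurfaces were used by Kraft, Regeta and van Santen \cite{KRvS21}, for quasi-projective varieties with finite Picard group, to produce semi-invariant functions. We call these hypersurfaces \emph{facets}, and we call \emph{edges} the curves through a fixed point that are cut out by $n-1$ of them, see section~\ref{sec:faces}. A \emph{relation} is a $\QQ$-linear combination of facets which has degree zero on every edge. The action is \emph{developable} at a fixed point $x$ if the coefficients of the $n$ facets through $x$ can be prescribed arbitrarily in a relation. Our first step turns this numerical condition into meromorphic functions.

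\begin{theorem}\label{thm:criterion}
Let $r$ be a power of a prime $p$, and let $G\simeq(\ZZ/r\ZZ)^n$ be a subgroup of $\Aut(X)$. Put $\delta(X):=\beta_p(X)-|X^G|$. If the action is developable at some fixed point and $r>2\delta(X)+2$, then $X$ is a toric manifold and $G=T[r]$.
\end{theorem}

It remains to find enough relations. In case~\ref{main:smith} they come from equivariant cohomology. In case~\ref{main:large} the characters of $G$ provide relations modulo $r$, and these yield true relations once $r$ is large compared with the intersection numbers of facets and edges. The facets change with the group, so these numbers must be bounded uniformly. This is the purpose of the next result, in which volumes are taken with respect to any Hermitian metric.

\begin{theorem}\label{thm:volume}
For every compact connected complex manifold $X$ there are a subgroup $\Gamma\subseteq\Aut(X)$ of finite index and a constant $c$ with the following property. If an irreducible hypersurface $D\subset X$ is fixed pointwise by a non-trivial element of finite order of $\Gamma$, then $\vol(D)\leq c$.
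\end{theorem}

\section{Preliminary results}

\subsection{Actions of finite groups}
By Cartan's lemma, a finite group $H\subseteq\Aut(X)$ acts linearly in suitable coordinates around a fixed point $x$. Hence $H$ acts faithfully on $T_xX$, and $X^H$ is a disjoint union of submanifolds with $T_x(X^H)=(T_xX)^H$. The isomorphism class of the $H$-module $T_xX$ is constant along each component of $X^H$.

We will use Minkowski's lemma: an element of finite order of $\GL_k(\ZZ)$ which is congruent to the identity modulo some $r\geq3$ is the identity. We also need the following results of Smith and Borel, see \cite[Chapter~III]{Bre72} and \cite[\S3.1, \S3.10]{AP93}.

\begin{proposition}\label{prop:smith}
Let a finite $p$-group $H$ act smoothly on a closed manifold $Y$, whose components may have different dimensions.
\begin{enumerate}[label=$(\arabic*)$]
\item We have $\beta_p(Y^H)\leq\beta_p(Y)$.
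\item Let $H$ be elementary abelian. Then equality holds if and only if $H^*_H(Y,\FF_p)\to H^*(Y,\FF_p)$ is surjective. In this case $H$ acts trivially on $H^*(Y,\FF_p)$, and $H^*_H(Y,\FF_p)\to H^*_H(Y^H,\FF_p)$ is injective.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:orbit}
If $H\subseteq\Aut(X)$ is a finite $p$-group, then the smallest cardinality of an $H$-orbit divides $\chi(X)$.
\end{lemma}

\begin{proof}
Choose an invariant triangulation. Then $\chi(X)$ is a signed sum of cardinalities of orbits of barycenters. All orbit cardinalities are powers of $p$, so they are multiples of the smallest one.
\end{proof}

\subsection{Toric manifolds}
Our reference is \cite{CLS11}. Let $M$ and $N$ be dual lattices of rank $n$, let $T=\Hom(M,\CC^*)$, and write $t^u$ for the character given by $u\in M$. A complete regular fan $\Sigma$ in $N_\RR$ defines a toric manifold $X_\Sigma$. If $v_1,\dots,v_m$ are the primitive generators of its rays and $V_1,\dots,V_m$ are the invariant prime divisors, then $\divi(t^u)=\sum_i\langle u,v_i\rangle V_i$.

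\begin{proposition}\label{prop:toric}
Let $Y$ be a toric manifold.
\begin{enumerate}[label=$(\arabic*)$]
\item\label{toric:degree} A line bundle on $Y$ is ample (resp.\ trivial) if and only if its degree on every invariant curve is positive (resp.\ zero).
\item\label{toric:chow} A finite sequence of blow-ups along orbit closures transforms $Y$ into a projective toric manifold.
\end{enumerate}
\end{proposition}

\begin{proof}
For \ref{toric:degree} see \cite[\S6.3]{CLS11}. By the toric Chow lemma \cite[\S6.1]{CLS11} there is an equivariant birational morphism $Y''\to Y$ with $Y''$ projective. By \cite[Theorem~2.4]{DP85}, some $Y'$ obtained from $Y$ by blow-ups along orbit closures dominates $Y''$. Then $Y'$ is projective over $Y$, hence over $Y''$, and \ref{toric:chow} follows.
\end{proof}

\begin{lemma}\label{lem:centralizer}
For $r\geq3$ the centralizer of $T[r]$ in $\Aut(X_\Sigma)$ is $T$.
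\end{lemma}

\begin{proof}
Let $g$ centralize $T[r]$. It preserves the set of points with trivial stabilizer in $T[r]$, which is the open orbit. Since $g$ is algebraic by GAGA, it acts there as a translation composed with an element $A\in\GL(N)$, and $A\equiv 1$ modulo $r$. Moreover $A$ permutes the $v_i$, so it has finite order. Minkowski's lemma gives $A=1$.
\end{proof}

\subsection{Volumes of subvarieties}\label{sec:volumes}
By \cite{Gau77}, $X$ has a Hermitian metric whose form $\omega$ satisfies $\partial\bar\partial\omega^{n-1}=0$. Any two Hermitian metrics are comparable, so we may work with this one. For a divisor $Z$ we put $\vol(Z)=\int_Z\omega^{n-1}$.

Let $\eta$ be a $\partial\bar\partial$-closed $(n-1,n-1)$-form. The Poincar\'e--Lelong formula gives $\int_Z\eta=\int_Xc_1(\OO(Z),h)\wedge\eta$ for each Hermitian metric $h$ on $\OO(Z)$. Thus $\int_Z\eta=0$ if $\OO(Z)$ has a flat metric. In particular, the divisors of zeros and of poles of a meromorphic function have the same volume.

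The metric gives no cohomological control of the areas of curves. For complete intersections we have the following substitute.

\begin{lemma}\label{lem:bezout}
Let $n\geq2$. For each $c$ there is a constant $c'$ with the following property. Let $Z_0,\dots,Z_{n-1}$ be irreducible hypersurfaces of volume at most $c$ such that $\dim(Z_1\cap\dots\cap Z_{n-1})\leq1$. Then $|Z_0\cdot C|\leq c'$ for every irreducible curve $C\subseteq Z_1\cap\dots\cap Z_{n-1}$.
\end{lemma}

\begin{proof}
The integral of a fixed closed form over a subvariety is bounded by a multiple of its volume. So subvarieties of bounded volume have bounded classes in $H_*(X,\RR)$, and it suffices to bound the area of $C$.

The effective divisors of volume at most $c$ form a relatively compact subset of the Barlet space \cite[Theorem~1.1]{Lie78}, and the incidence relation between points and cycles is analytic. Hence our tuples $s=(Z_1,\dots,Z_{n-1})$ lie in finitely many compact sets $S$, each of which is the intersection of an analytic set with a closed ball in a local embedding. Cover $X$ by finitely many closed coordinate unit polydiscs $P$. The set
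\[
W=\{(s,z)\in S\times P\mid z\in Z_1\cap\dots\cap Z_{n-1}\}
\]
is compact and semianalytic. By Gabrielov's theorem \cite[Theorem~3.14]{BM88}, there is a number $\nu$ such that all fibers of the maps $W\to S\times\CC$, $(s,z)\mapsto(s,z_k)$, have at most $\nu$ connected components.

For our tuple $s$, the fiber over $(s,t)$ is finite for almost all $t$, and so it has at most $\nu$ points. Therefore $\int_{C\cap P}\frac i2\,dz_k\wedge d\bar z_k\leq\pi\nu$. Summing over $k$ and over $P$ bounds the area of $C$.
\end{proof}

\subsection{Faces of an action}\label{sec:faces}
Let $G\simeq(\ZZ/r\ZZ)^n$ be a subgroup of $\Aut(X)$, where $r>1$ is a power of $p$. We write characters additively. At a point $x\in X^G$ the weights $\lambda_1,\dots,\lambda_n$ of $T_xX$ generate the character group $\widehat G$, so they form a basis over $\ZZ/r\ZZ$. In particular $X^G$ is finite. Moreover,
\[
G=G_1\times\dots\times G_n,\qquad\text{where } G_i:=\bigcap_{j\neq i}\ker\lambda_j .
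\]
For $I\subseteq\{1,\dots,n\}$ put $G_I=\prod_{i\in I}G_i$. The component of $X^{G_I}$ through $x$ is a $G$-stable submanifold of codimension $|I|$. The submanifolds obtained in this way, for all $x$ and $I$, are called \emph{faces}. Those of dimension $0$, $1$ and $n-1$ are the \emph{vertices}, \emph{edges} and \emph{facets}. We denote by $G_F$ the subgroup that fixes a face $F$ pointwise, and we put $\delta(F)=\beta_p(F)-|F^G|$. For analogues of the next lemma see \cite{MP06,Yu22}.

\begin{lemma}\label{lem:faces}
Let $F$ be a face of codimension $k$.
\begin{enumerate}[label=$(\arabic*)$]
\item\label{face:sub} We have $G/G_F\simeq(\ZZ/r\ZZ)^{n-k}$, and the faces of the action of this group on $F$ are the faces of $X$ contained in $F$.
\item\label{face:trans} Exactly $k$ facets contain $F$. They are transversal along $F$, and $F$ is a connected component of their intersection.
\item\label{face:stab} If a facet $D$ contains a point of $F$ with stabilizer $G_F$, then $F\subseteq D$.
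\item\label{face:defect} We have $0\leq\delta(F)\leq\delta(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{face:sub}: For every $y\in F^G$, the space $T_yF$ is a sum of weight lines and $G_F$ is the kernel of the action on it. Thus $G_F$ is one of the groups $G_I$ attached to $y$, and $F$ is the component of $X^{G_I}$ through $y$. The faces of $F$ through $y$ are then given by the groups $G_J$ with $J\supseteq I$.

\ref{face:trans}: Looking at $y$, we see that the facets containing $F$ are the components $D_i\ni y$ of $X^{G_i}$ with $i\in I$. For $z\in F$ the $G_F$-modules $T_zX$ and $T_yX$ are isomorphic, so the hyperplanes $T_zD_i=(T_zX)^{G_i}$ are independent. Finally, $\bigcap_{i\in I}D_i\subseteq X^{G_F}$.

\ref{face:stab}: We have $G_D\subseteq G_F$. So $F$ is a connected subset of $X^{G_D}$ which meets the component $D$.

\ref{face:defect}: Write $X^{G_F}=F\sqcup F'$. Proposition~\ref{prop:smith} gives $\delta(F)\geq0$ and
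\[
\beta_p(X)\geq\beta_p(F)+\beta_p(F')\geq\beta_p(F)+|X^G|-|F^G|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:edges}
If $r>2\delta(X)+2$, then every edge $C$ is isomorphic to $\PP^1$. It has two vertices, and $G/G_C$ acts freely on their complement.
\end{lemma}

\begin{proof}
Consider the cyclic covering $C\to C/G$ of degree $r$. Let $g$ and $g'$ be the genera of $C$ and $C/G$, let $k\geq1$ be the number of vertices of $C$, and let $\ell$ be the number of the other branch points. The Hurwitz formula gives
\[
\delta(C)=2g+2-k\geq 2rg'+(k-2)(r-2)+\ell r/2 .
\]
Since $\delta(C)<(r-2)/2$, we get $g'=0$. The local monodromies then add up to zero. As the non-generators of $\ZZ/r\ZZ$ form a subgroup, this forces $k\geq2$. The inequality now gives $k=2$ and $\ell=0$, and so $g=0$.
\end{proof}

For a facet $D$, the line bundle $\OO(D)$ carries a natural $G$-action. Its weight at a vertex $x$ is the weight of $T_xX/T_xD$ if $x\in D$, and is zero otherwise. The cyclic group $G_D$ acts on the normal bundle of $D$ through a faithful character $\nu_D$.

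\begin{lemma}\label{lem:weights}
Let $(\psi_x)_{x\in X^G}$ be characters of $G$ such that, for every facet $D$, the restriction $\psi_x|_{G_D}$ is the same for all vertices $x\in D$. Then there are integers $u_D$ such that $\OO(\sum_Du_DD)$ has weight $\psi_x$ at every vertex $x$. Modulo $r$, the $u_D$ with $x\in D$ are the coordinates of $\psi_x$ in the basis of weights at $x$.
\end{lemma}

\begin{proof}
Choose $u_D$ with $\psi_x|_{G_D}=u_D\nu_D$ for $x\in D$. If $D_1,\dots,D_n$ are the facets through $x$, then the weight of the line bundle at $x$ is $\sum_iu_{D_i}\lambda_i$. It agrees with $\psi_x$ on each factor $G_i=G_{D_i}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:criterion} and \ref{thm:volume}}

\subsection{Divisors that resemble a toric boundary}
Let $n\geq2$, and let $\Sigma$ be a complete regular fan in $N_\RR$ with ray generators $v_1,\dots,v_m$. Let $D=D_1+\dots+D_m$ be a simple normal crossing divisor in $X$, and put $D_I=\bigcap_{i\in I}D_i$. We call $D$ a \emph{boundary of type $\Sigma$} if the following holds.
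\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $D_I$ is non-empty if and only if the $v_i$, $i\in I$, are the generators of a cone of $\Sigma$. In this case $D_I$ is connected.
\item\label{B2} Each $D_i$ is a toric manifold whose invariant prime divisors are the non-empty intersections $D_i\cap D_j$, $j\neq i$.
\item\label{B3} For every $u\in M$, the divisor $L_u:=\sum_i\langle u,v_i\rangle D_i$ has degree zero on all curves $D_I$ with $|I|=n-1$.
\end{enumerate}
By Proposition~\ref{prop:toric}, the bundle $\OO(L_u)$ is then trivial on each $D_i$. No group action is assumed in the next statement.

\begin{proposition}\label{prop:boundary}
Let $D\subset X$ be a boundary of type $\Sigma$. Then there are a holomorphic map $f\colon X\to X_\Sigma$ and a finite set $S\subset T$ such that $f$ is biholomorphic over $X_\Sigma\setminus S$ and $f^*V_i=D_i$ for all $i$.
\end{proposition}

We first construct meromorphic functions. The semi-ampleness argument below is the classical one from the proof of the Nakai--Moishezon criterion.

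\begin{lemma}\label{lem:principal}
There is an integer $k\geq1$ such that $kL_u$ is a principal divisor for all $u\in M$.
\end{lemma}

\begin{proof}
(a) \emph{We may assume that $X_\Sigma$ is projective.} Blow up a non-empty $D_I$ with $|I|\geq2$. We claim that the reduced preimage of $D$ is a boundary of type $\Sigma'$, where $\Sigma'$ is the star subdivision with new generator $\sum_{i\in I}v_i$. Condition \ref{B1} is the usual effect of a blow-up on the strata. The strict transform of $D_j$ is its blow-up along $D_j\cap D_I$, which is empty or an orbit closure. The exceptional divisor is the projectivization of $\bigoplus_{i\in I}\OO(D_i)|_{D_I}$. It is toric, and its invariant divisors are the coordinate subbundles and the preimages of the invariant divisors of $D_I$. This gives \ref{B2}. The new divisor $L_u$ is the pull-back of the old one, which is trivial on every $D_i$, and this gives \ref{B3}.

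A divisor is principal if its pull-back to the blow-up is principal. So Proposition~\ref{prop:toric}\ref{toric:chow} yields the reduction.
\ps
(b) \emph{$X$ is Moishezon.} Choose an ample divisor $\sum a_iV_i$ on $X_\Sigma$ with all $a_i>0$, and put $A=\sum a_iD_i$. Let $C=D_I$ be a curve. For $j\notin I$, the number $D_j\cdot C$ is $1$ or $0$ as prescribed by \ref{B1}. The remaining numbers are determined by the equation $\sum_j(D_j\cdot C)\,v_j=0$, which is \ref{B3}. Hence all these numbers are the same as in $X_\Sigma$. It follows that $A\cdot C>0$, and so $A$ is ample on each $D_i$.

Fix $i$ and choose divisors $0=A_0<A_1<\dots<A_s=A$ such that $A_1=D_i$ and each $E_j=A_j-A_{j-1}$ is a component of $D$. Consider the exact sequences
\[
0\to\OO_X(kA-A_j)\to\OO_X(kA-A_{j-1})\to\OO_{E_j}(kA-A_{j-1})\to0 .
\]
For large $k$ the last term has vanishing $H^1$. So all maps in
\[
H^1(X,(k-1)A)\to\dots\to H^1(X,kA-D_i)\to H^1(X,kA)
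\]
are surjective. The dimension of $H^1(X,kA)$ is therefore eventually constant, and from then on the maps are bijective. Thus $H^0(X,kA)\to H^0(D_i,kA)$ is surjective for all large $k$ and all $i$.

Consequently $|kA|$ has no base points. It defines a map to a projective space which embeds each $D_i$, and $D$ is the preimage of a hyperplane. The fibers through points of $D$ are finite. So the Stein factorization gives a bimeromorphic map $X\to Y$ onto a normal projective variety, which is an isomorphism over a neighborhood of the image of $D$. We regard $A$ and $L_u$ as Cartier divisors on $Y$. There $A$ is ample and $Y\setminus D$ is affine.
\ps
(c) \emph{$L_u$ is torsion.} Both $A$ and $L_u$ are combinations of the $D_i$, and $L_u$ is trivial on each $D_i$. Hence $L_u\cdot A^{n-1}=L_u^2\cdot A^{n-2}=0$. By the Hodge index theorem \cite[\S7]{Kle71}, these two equations imply that $L_u$ is numerically trivial on $Y$.

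Let $Y'\to Y$ be a projective resolution which is an isomorphism over the smooth locus. The Albanese map $\alpha\colon Y'\to\Alb(Y')$ contracts $D$ to a point, because $D$ is connected with rational components. Suppose that $\alpha$ is not constant, and let $z\in Y'$ be general. Choose a very ample divisor on $\Alb(Y')$ which contains $\alpha(z)$ but not $\alpha(D)$. Its preimage is a complete hypersurface through $z$ which misses $D$. This gives a complete subvariety of dimension $n-1>0$ in the affine variety $Y\setminus D$, which is absurd.

So $\Alb(Y')=0$, and numerically trivial divisors on $Y'$ are torsion. A multiple of $L_u$ is therefore principal on $Y'$, hence on $Y$ and on $X$. Since $M$ is finitely generated, one multiple works for all $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
Choose meromorphic functions $f_u$, multiplicative in $u\in M$, with $\divi(f_u)=kL_u$. Let $\sigma$ be a maximal cone, say with generators $v_1,\dots,v_n$, and let $u_1,\dots,u_n$ be the dual basis. On $U_\sigma:=X\setminus\bigcup_{j>n}D_j$ the function $f_{u_i}$ is holomorphic with divisor $kD_i$. The sets $U_\sigma$ cover $X$ by \ref{B1}. So we obtain a holomorphic map $f\colon X\to X_\Sigma$ with $f^*t^u=f_u$ and $f^*V_i=kD_i$.

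We claim that the form
\[
\Omega=\frac{df_{u_1}}{f_{u_1}}\wedge\dots\wedge\frac{df_{u_n}}{f_{u_n}}
\]
generates $K_X(D)$ at every point $z\in D\cap U_\sigma$. Let $I=\{i\mid z\in D_i\}$. Then $D_I\cap U_\sigma$ is a standard affine chart of the toric manifold $D_I$, with coordinates $t_j$ for $j\in\{1,\dots,n\}\setminus I$. For these $j$, the restriction of $f_{u_j}$ to $D_I$ is a rational function with the same divisor on this chart as $t_j^k$. So it is a constant multiple of $t_j^k$. The iterated residue of $\Omega$ along $D_I$ is thus $\pm k^n\bigwedge_{j}dt_j/t_j$. It does not vanish at $z$, which proves the claim.

By the claim, the critical set of $f\colon X\setminus D\to T$ stays away from $D$. It is a compact analytic set, and so its image $S\subset T$ is finite. Over $T\setminus S$ the map $f$ is a connected finite unramified covering. Since $n\geq2$, it corresponds to a subgroup $N'$ of $\pi_1(T\setminus S)=N$. A small loop around $D_i$ shows that $kv_i\in N'$, and hence $kN\subseteq N'$.

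The torus fixed point belonging to $\sigma$ has the single preimage $D_1\cap\dots\cap D_n$. There $f$ takes the form $(z_1^k,\dots,z_n^k)$ in suitable coordinates. So the covering has degree $k^n$, and $N'=kN$. This means that each $f_u$ has a $k$-th root on $f^{-1}(T\setminus S)$. By Riemann's extension theorem the root is meromorphic on $X$, with divisor $L_u$.

We may therefore repeat the construction with $k=1$. Then the claim shows that $f$ is locally biholomorphic along $D$ as well. So $f$ is a covering of degree one over $X_\Sigma\setminus S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
We argue by induction on $n$. The case $n=1$ is Lemma~\ref{lem:edges}. Let $n\geq2$, and assume that the action is developable at $x$.
\ps
(a) \emph{Moving along edges.} Let $C$ be an edge, with vertices $y$ and $y'$. At each of them there is one facet which does not contain $C$; call these $E_y$ and $E_{y'}$. By Lemmas~\ref{lem:edges} and \ref{lem:faces}\ref{face:stab}, a facet which does not contain $C$ meets it only in vertices. So every combination $Z=\sum_Eu_EE$ of facets satisfies
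\[\tag{$*$}
Z\cdot C=u_{E_y}+u_{E_{y'}}+\sum_{E\supseteq C}u_E\,(E\cdot C).
\]
If $Z\cdot C=0$, then the $n$ coefficients of $Z$ at $y'$ arise from those at $y$ by a fixed matrix in $\GL_n(\ZZ)$. Let $\mathcal V$ be the set of vertices joined to $x$ by a chain of edges. It follows that the action is developable at each point of $\mathcal V$. Let $D_1,\dots,D_m$ be the facets which meet $\mathcal V$, and let $D$ be their union.
\ps
(b) \emph{The facets $D_i$ are toric.} Let $y\in D_i\cap\mathcal V$, and let $Z=\sum u_EE$ be a relation with $u_{D_i}=0$. By Lemma~\ref{lem:faces}\ref{face:trans}, each facet $F$ of $D_i$ is a connected component of $D_i\cap E(F)$ for a unique facet $E(F)\neq D_i$, and the intersection is transversal along $F$. Comparing $(*)$ for $X$ and for $D_i$, we see that $\sum_Fu_{E(F)}F$ is a relation on $D_i$. So the action on $D_i$ is developable at $y$. As $\delta(D_i)\leq\delta(X)$, the induction hypothesis shows that $D_i$ is toric and that $G/G_{D_i}$ is the $r$-torsion of its torus.

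In particular the faces of $D_i$ are its orbit closures, and all its vertices lie in $\mathcal V$. A point $z$ in the open orbit of a face $F\subseteq D_i$ has stabilizer $G_F$. By Lemma~\ref{lem:faces}, the facets through $z$ are those containing $F$. They are among $D_1,\dots,D_m$, and they are transversal at $z$. Thus $D$ is a connected simple normal crossing divisor which meets no other facet, and its strata are the faces contained in it.
\ps
(c) \emph{The fan.} Let $M\subseteq\ZZ^m$ be the group of all $u$ such that $L_u:=\sum u_iD_i$ has degree zero on every edge in $D$. By (a), taking the coefficients at any vertex of $\mathcal V$ is an isomorphism $M\to\ZZ^n$. Let $N$ be the dual lattice, and define $v_i\in N$ by $\langle u,v_i\rangle=u_i$. For each face $F\subseteq D$, the $v_i$ with $F\subseteq D_i$ are part of a basis of $N$. Let $\sigma_F$ be the cone they generate.

If $u_i=0$, then $L_u|_{D_i}$ is an invariant divisor of degree zero on all invariant curves, and so it is the divisor of a character. Comparing coefficients at a vertex, we see that this identifies $M\cap v_i^\perp$ with the character lattice of $D_i$. Hence the cones $\sigma_F$ with $F\subseteq D_i$ project modulo $v_i$ to the corresponding cones of the complete fan of $D_i$.

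We now use a covering argument in the spirit of \cite{IM12}. Let $K$ be the dual complex of $D$. Mapping the simplex of $F$ linearly into $\sigma_F$, we obtain a continuous map
\[
\rho\colon K\to(N_\RR\setminus\{0\})/\RR_{>0}\simeq S^{n-1}.
\]
By the previous paragraph, the cone over the open star of the $i$-th vertex of $K$ is mapped homeomorphically onto a set
\[
\{\,s(w)+\tau v_i\mid w\in N_\RR/\RR v_i,\ \tau>0\,\},
\]
where $s$ is a continuous piecewise linear section of the projection. This set is open. So $\rho$ is a local homeomorphism, and hence a covering, since $K$ is compact. As $K$ is connected, $\rho$ is a homeomorphism for $n\geq3$.

Let $n=2$, so that $D$ is a cycle of curves, and suppose that $\rho$ has degree at least two. Choose $u\in M$ with all $u_i\neq0$, and write $L_u=L^+-L^-$ with effective divisors without common components. Each edge of $K$ is mapped to less than a half circle. So the sign of $u_i$ changes at least four times along the cycle, and $L^+$ has two distinct connected components $E$ and $E'$. We have $E^2=E\cdot L^+=E\cdot L^->0$, and likewise $E'^2>0$, whereas $E\cdot E'=0$. A surface with a divisor of positive square is projective \cite[IV.6]{BHPV04}, and so this contradicts the Hodge index theorem.

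Thus $\rho$ is a homeomorphism in all cases. This means that the cones $\sigma_F$ are distinct and form, together with $\{0\}$, a complete regular fan $\Sigma$. So $D$ is a boundary of type $\Sigma$.
\ps
(d) \emph{The isomorphism.} Let $f\colon X\to X_\Sigma$ be given by Proposition~\ref{prop:boundary}. The divisor of $f^*t^u$ is $G$-stable, so this function is a semi-invariant. Hence $f$ is equivariant for a homomorphism $G\to T$. It is injective because $f$ is bimeromorphic, and so its image is $T[r]$. In particular $f$ identifies $X^G$ with the fixed point set of $T[r]$, and $|X^G|\leq\beta_p(X_\Sigma)$.

Let $S_0\subset T$ be the finite set of points whose fiber has positive dimension, and put $E=f^{-1}(S_0)$. By Zariski's main theorem, $f$ is an isomorphism over the complement of $S_0$. With coefficients in $\FF_p$ we get an exact sequence
\[
\dots\to H^i(X_\Sigma)\to H^i(X)\oplus H^i(S_0)\to H^i(E)\to H^{i+1}(X_\Sigma)\to\cdots .
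\]
Here $f^*$ is injective, since $f$ has degree one. Every fiber over $S_0$ has non-zero cohomology in degree zero and in its top degree. Therefore
\[
\beta_p(X)=\beta_p(X_\Sigma)+\beta_p(E)-|S_0|\geq|X^G|+|S_0| ,
\]
and so $|S_0|\leq\delta(X)<r$. But $T[r]$ acts freely on $S_0$. Hence $S_0$ is empty, and $f$ is an isomorphism.
\qed

\subsection{Hypersurfaces and the algebraic reduction}
Let $\CC(X)$ denote the field of meromorphic functions on $X$. The following finiteness statement is due to Krasnov \cite{Kra75} when $B$ is a point and to Fischer and Forster \cite{FF79} in general. We include the short argument with logarithmic forms.

\begin{lemma}\label{lem:horizontal}
Let $\pi\colon X\to B$ be a holomorphic map onto a projective manifold such that $\CC(X)=\pi^*\CC(B)$. Then only finitely many irreducible hypersurfaces of $X$ are mapped onto $B$.
\end{lemma}

\begin{proof}
Suppose that $Z_1,\dots,Z_\ell$ are such hypersurfaces, where $\ell=n+1+\dim H^1(X,\Omega^1_X)$. Their classes in $H^1(X,\Omega_X^1)$ satisfy $n+1$ independent linear equations $\sum_ic_{ji}[Z_i]=0$. Each of these gives a meromorphic $1$-form $\alpha_j$ which differs locally by a holomorphic form from $\sum_ic_{ji}\,ds_i/s_i$, where $s_i$ is a local equation of $Z_i$.

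Any $n+1$ meromorphic $1$-forms are linearly dependent over $\CC(X)$, say $\sum_jh_j\alpha_j=0$. The $h_j$ come from $B$, so they are holomorphic at a general point of $Z_i$. Taking residues shows that $\sum_jc_{ji}h_j$ vanishes on $Z_i$, and hence identically, because $\pi(Z_i)=B$. As the matrix $(c_{ji})$ has rank $n+1$, all $h_j$ are zero, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:volume}}
We use the algebraic reduction \cite[\S3]{Uen75}. It consists of a modification $\mu\colon X'\to X$ with $X'$ smooth and a holomorphic map $\pi\colon X'\to B$ with connected fibers onto a projective manifold, such that $\CC(X)=\CC(X')=\pi^*\CC(B)$. Let $B^\circ\subseteq B$ be a dense Zariski open set over which $\pi$ is a submersion. Let $\mathcal E$ be the set of irreducible hypersurfaces of $X'$ which are mapped onto $B$ or into $B\setminus B^\circ$. It is finite by Lemma~\ref{lem:horizontal}.

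Let $D'\notin\mathcal E$ be an irreducible hypersurface. Then $Z=\pi(D')$ is a hypersurface of $B$, and $\pi^*Z$ is reduced and irreducible over $B^\circ$. Therefore:
\begin{enumerate}[label=$(\roman*)$]
\item\label{red:gen} $\pi^*Z-D'$ is a combination of elements of $\mathcal E$;
\item\label{red:order} some meromorphic function vanishes to order exactly one along $D'$.
\end{enumerate}

Let $\Lambda$ be the quotient of $\Div(X)$ by the divisors over which all $\partial\bar\partial$-closed $(n-1,n-1)$-forms have integral zero. This group is torsion-free, $\Aut(X)$ acts on it, and $\vol$ factors through it. By \ref{red:gen}, it is generated by the images of $\mathcal E$ and of $\pi^*\Div(B)$ under $\mu_*$. If a divisor $Z$ on $B$ has class zero in $H^2(B,\RR)$, then $\OO(Z)$ has a flat metric. So $\mu_*\pi^*Z$ is zero in $\Lambda$, by section~\ref{sec:volumes} applied to $X'$. Hence $\Lambda$ is finitely generated.

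Let $\Gamma$ be the kernel of the action of $\Aut(X)$ on the finite group $\Lambda/3\Lambda$. By Minkowski's lemma, the elements of finite order of $\Gamma$ act trivially on $\Lambda$. So they preserve the volumes of divisors.

Choose generators $f_1,\dots,f_s$ of the field $\CC(X)$ over $\CC$, with divisors of poles $P_1,\dots,P_s$. Let $g\in\Gamma$ be non-trivial of finite order, and let $D$ be an irreducible hypersurface fixed pointwise by $g$.

Assume first that $g^*f_j\neq f_j$ for some $j$. Then $D$ is a component of $P_j$ or of the divisor of zeros of $g^*f_j-f_j$. The divisor of poles of this function is at most $P_j+g^*P_j$. In both cases $\vol(D)\leq2\vol(P_j)$.

Otherwise $g$ acts trivially on $\CC(X)$. Near a point of $D$ it has the form $(z_1,\dots,z_n)\mapsto(\zeta z_1,z_2,\dots,z_n)$ with $\zeta\neq1$. So no meromorphic function has order one along $D$. By \ref{red:order}, the strict transform of $D$ belongs to the finite set $\mathcal E$. This bounds $\vol(D)$ in the remaining case.
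\qed

\section{Proof of the Main Theorem}

\subsection{Large groups are developable}
Let $\Gamma\subseteq\Aut(X)$ be as in Theorem~\ref{thm:volume}. Put $\beta=\max_p\beta_p(X)$, which is finite since $H^*(X,\ZZ)$ is finitely generated.

\begin{proposition}\label{prop:large}
There is a number $q_0>2\beta+2$ such that, for every prime power $q\geq q_0$, every subgroup $G\simeq(\ZZ/q\ZZ)^n$ of $\Gamma$ is developable at each of its fixed points.
\end{proposition}

\begin{proof}
Let $q>2\beta+2$. All edges are rational by Lemma~\ref{lem:edges}, and this settles the case $n=1$. Let $n\geq2$. There are at most $\beta$ vertices, hence at most $n\beta$ facets and at most $n\beta$ edges. By Theorem~\ref{thm:volume} the facets have volume at most $c$.

The intersection of the $n-1$ facets containing an edge $C$ lies in $X^{G_C}$. This set has dimension at most one, because $G_C\simeq(\ZZ/q\ZZ)^{n-1}$ acts faithfully on its normal spaces. By Lemma~\ref{lem:bezout}, all intersection numbers $D\cdot C$ of facets and edges are bounded in terms of $X$ alone.

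Let $x$ be a vertex with facets $D_1,\dots,D_n$ and weights $\lambda_1,\dots,\lambda_n$. We have to show that for each $j$ the linear system
\[
\sum_Du_D\,(D\cdot C)=0\ \text{ for all edges }C,\qquad u_{D_j}=1,\qquad u_{D_i}=0\ \text{ for }i\neq j
\]
has a rational solution. Up to numbering, only finitely many such systems occur as $q$ and $G$ vary. An integral system without a rational solution has an integral consequence of the form $0=a$ with $a\neq0$, so it has no solution modulo any $q>|a|$. Thus, for $q_0$ large enough, it suffices to solve our system modulo $q$.

Lemma~\ref{lem:weights} gives integers $u_D$, with the required values modulo $q$ at $x$, such that $L=\OO(\sum u_DD)$ has weight $\lambda_j$ at every vertex. The weights of $L$ at the two vertices of an edge $C\simeq\PP^1$ differ by $\deg(L|_C)$ times the weight of a tangent line of $C$. The latter has order $q$. So $q$ divides $\deg(L|_C)$, as required.
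\end{proof}

\subsection{Actions with many fixed points are developable}
The description of $H^2$ in the next proof follows the one given by Masuda and Panov for torus manifolds \cite{MP06}.

\begin{proposition}\label{prop:many}
Let $p$ be an odd prime, and let $G\simeq(\ZZ/p\ZZ)^n$ be a subgroup of $\Aut(X)$ with $|X^G|=\beta_p(X)$. Then the action is developable at each fixed point.
\end{proposition}

\begin{proof}
Choose subgroups $1=H_0\subset\dots\subset H_n=G$ with quotients of order $p$, and put $Y_j=X^{H_j}$. By Proposition~\ref{prop:smith} all $\beta_p(Y_j)$ are equal, and $H_{j+1}/H_j$ acts trivially on $H^*(Y_j,\FF_p)$. Since $p\geq3$, Minkowski's lemma shows that it acts trivially on $H^*(Y_j,\QQ)$. The Lefschetz formula gives $\chi(Y_{j+1})=\chi(Y_j)$. Hence $\chi(X)=|X^G|=\beta_p(X)$, and so $H^*(X,\FF_p)$ vanishes in odd degrees.

Let $R=\ZZ_{(p)}$. It follows that $H^*(X,R)$ is free, is concentrated in even degrees and reduces modulo $p$ to $H^*(X,\FF_p)$. The group $G$ acts trivially on it. Let $\mathcal F$ be the set of facets, and consider the map
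\[
\gamma\colon R^{\mathcal F}\to H^2(X,R),\qquad(u_D)\mapsto\sum_Du_D[D].
\]

We claim that $\gamma$ is surjective. Let $\alpha\in H^2(X,R)$. In the spectral sequence of the Borel fibration we have $d_2\alpha=0$ because $H^1(X,R)=0$, and $d_3\alpha=0$ because there is a fixed point. So $\alpha$ lifts to a class $\tilde\alpha\in H^2_G(X,R)$. Its restriction to a vertex $x$ is an element $\psi_x\in H^2(BG,R)=\widehat G$. Two vertices of a facet $D$ are joined by a path of $G_D$-fixed points, so Lemma~\ref{lem:weights} applies. It gives integers $u_D$ such that $\tilde\alpha-c_1^G(\OO(\sum u_DD))$ vanishes on $X^G$. By Proposition~\ref{prop:smith} this class is zero modulo $p$. So $\gamma$ is surjective modulo $p$, and the claim follows from Nakayama's lemma.

Since $H^2(X,R)$ is free, $\ker\gamma$ now surjects onto the kernel of the reduction of $\gamma$ modulo $p$. Let $\psi\in\widehat G$, and apply the previous argument to $\alpha=0$, taking for $\tilde\alpha$ the pull-back of $\psi$ from $BG$. We obtain an element of this kernel whose coefficients at a given vertex $x$ are the coordinates of $\psi$. These are arbitrary. By Nakayama's lemma, the map $\ker\gamma\to R^n$ that takes the coefficients at $x$ is surjective. All elements of $\ker\gamma$ are relations, and the proposition follows.
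\end{proof}

\subsection{Proof of the Main Theorem}
In case~\ref{main:smith} we have $\delta(X)=0$ and $r>2$. So Proposition~\ref{prop:many} and Theorem~\ref{thm:criterion} give the result.
\ps
For case~\ref{main:large}, put $d_0=[\Aut(X):\Gamma]\cdot\max(1,|\chi(X)|)$. Choose $r_0$ such that every $r\geq r_0$ is divisible by a prime power $q\geq d_0q_0$. Let $H\simeq(\ZZ/q\ZZ)^n$ be the $q$-torsion subgroup of $G$. By the hypothesis and Lemma~\ref{lem:orbit}, some stabilizer $H_x$ has index at most $\max(1,|\chi(X)|)$ in $H$. So the index $d$ of $H_x\cap\Gamma$ in $H$ is at most $d_0$. It is a power of the same prime as $q$.

The $d$-th powers of the elements of $H$ form a subgroup $G'\subseteq H_x\cap\Gamma$ isomorphic to $(\ZZ/q'\ZZ)^n$, where $q'=q/d\geq q_0$. By Proposition~\ref{prop:large} and Theorem~\ref{thm:criterion}, $X$ is toric and $G'=T[q']$. Since $G$ commutes with $G'$, Lemma~\ref{lem:centralizer} gives $G\subseteq T$. Hence $G=T[r]$.
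\qed

\subsection{Consequences and an example}

\begin{corollary}
Assume that $\chi(X)\neq0$ and that $X$ is not toric. Then there is a constant $C$ such that every finite subgroup of $\Aut(X)$ has an abelian subgroup of index at most $C$ which is generated by at most $n-1$ elements.
\end{corollary}

\begin{proof}
Since $\chi(X)\neq0$, every finite subgroup has an abelian subgroup of bounded index \cite{Mun19}. Write it as $\bigoplus_{i=1}^k\ZZ/d_i\ZZ$, where $d_{i+1}$ divides $d_i$ and $d_k>1$. The number $k$ is bounded in terms of $X$ by \cite{MS63}. If $k\geq n$, then $d_n<r_0$ by the Main Theorem. So the first $n-1$ summands form a subgroup of bounded index.
\end{proof}

\begin{corollary}\label{cor:quasitoric}
Let $Y$ be a closed connected smooth $2n$-manifold with a faithful smooth action of $(S^1)^n$ and without integral cohomology in odd degrees, for instance a quasitoric manifold. Then every complex structure on $Y$ that is invariant under the $3$-torsion subgroup $G\subset(S^1)^n$ makes $Y$ a toric manifold.
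\end{corollary}

\begin{proof}
By Poincar\'e duality the cohomology of $Y$ is torsion-free, so $\beta_3(Y)=\chi(Y)$. The fixed point set of the torus has Euler characteristic $\chi(Y)$ and lies in the finite set $Y^G$. Thus $|Y^G|\geq\beta_3(Y)$. Equality holds by Proposition~\ref{prop:smith}, and the Main Theorem applies.
\end{proof}

\begin{corollary}
Let $p$ be an odd prime with $p\nmid\chi(X)$ such that the ring $H^*(X,\FF_p)$ is generated in degree two. If $G=(\ZZ/p\ZZ)^n$ acts faithfully and holomorphically on $X$ and trivially on $H^2(X,\FF_p)$, then $X$ is toric.

In particular, if $p\nmid2(n+1)$, then $\PP^n$ is the only compact complex $n$-manifold with the mod $p$ cohomology ring of $\PP^n$ and a faithful holomorphic action of $G$.
\end{corollary}

\begin{proof}
There is a fixed point by Lemma~\ref{lem:orbit}, and $H^1(X,\FF_p)=0$. As in the proof of Proposition~\ref{prop:many}, all classes of degree two lift to $H^*_G(X,\FF_p)$. So all classes lift, and $|X^G|=\beta_p(X)$ by Proposition~\ref{prop:smith}. For the last statement, note that a $p$-group acts trivially on a line over $\FF_p$, and that $\PP^n$ is the only toric $n$-manifold with second Betti number one.
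\end{proof}

\begin{example}
Developability cannot be dropped from Theorem~\ref{thm:criterion}. Let $p$ be any prime, let $\mathfrak o$ be the ring of integers of a real quadratic field, and let $\varepsilon\neq1$ be a totally positive unit with $\varepsilon\equiv1$ modulo $p$. The associated Inoue--Hirzebruch surface $X$ compactifies $(\mathbb H\times\CC)/(\mathfrak o\rtimes\langle\varepsilon\rangle)$ by two cycles of rational curves, see \cite[\S4.1]{Oda88}.

The translations by $\frac1p\mathfrak o$ induce a faithful action of $(\ZZ/p\ZZ)^2$ on $X$. Its fixed points are the $\chi(X)$ nodes of the cycles. Since $\pi_1(X)=\ZZ$, we have $\beta_p(X)=\chi(X)+4$, and $X$ is not toric. Thus the equality in part~\ref{main:smith} of the Main Theorem cannot be weakened to $\delta(X)\leq4$, however large $p$ is.
\end{example}

\end{document}
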